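\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\bnu}{{\bm{\nu}}}
\newcommand{\bal}{{\bm{\alpha}}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\SSYT}{SSYT}
\DeclareMathOperator{\coinv}{coinv}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Eu}{Eu}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\title{Characterizing equivalences of LLT polynomials via height functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

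\maketitle

\begin{abstract}
Keating showed that swapping two adjacent skew shapes changes an LLT polynomial only by a power of $t$, provided that an associated sequence of beads has a unique non-crossing matching. We replace this by a necessary and sufficient condition, valid for all skew shapes and any number of variables. The swap is an equivalence inside every tuple if and only if the vertex model realizes exactly one matching, and it suffices to test tuples with one additional column. For two partitions no additional shape is needed, and the converse of Keating's theorem holds. For skew shapes we show that the additional shape cannot be omitted. Finally, for tuples of distinct connected shapes in sufficiently many variables, we prove that these swaps generate every rearrangement that is an equivalence inside all larger tuples.
\end{abstract}

\section{Introduction}

The LLT polynomials are symmetric polynomials that deform products of skew Schur polynomials by a parameter $t$. They first appeared in the work of Lascoux, Leclerc, and Thibon on ribbon tableaux \cite{LLT} and were later recast as sums over tuples of semistandard tableaux \cite{HHLRU}. We use the coinversion form of \cite{BHMPS}, which by \cite{ABW,CGKM} is the partition function of a colored vertex model. Throughout, $n\ge1$ is fixed and $\LL_\bnu=\LL_\bnu(x_1,\dots,x_n;t)$ for a tuple $\bnu$ of skew shapes. We always assume that no shape has a column of more than $n$ cells. This excludes only the zero polynomial.

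Following Keating \cite{K}, we call two polynomials \emph{equivalent}, and write $f\sim g$, if $f=t^eg$ for some $e\in\Z$. Keating attached two rows of colored beads to a pair of shapes $(A,B)$, and a non-crossing matching of these beads to each configuration of the vertex model. His main theorem states that $\LL_{(A,B)}\sim\LL_{(B,A)}$ if the beads admit only one non-crossing matching. He noted that the equivalence then persists inside longer tuples. Accordingly, we call $\bnu$ and $\bnu'$ \emph{locally equivalent} if
\[
\LL_{(\bal,\bnu,\bal')}\sim\LL_{(\bal,\bnu',\bal')}\qquad\text{for all tuples }\bal,\bal'.
\]
Up to the power of $t$, this is the notion of LLT-equivalence used in \cite{Miller,Tom}. Our main theorem determines exactly when a swap has this property.

\begin{thm}\label{thm:main}
For skew shapes $A$ and $B$ the following are equivalent.
\begin{enumerate}
\item[(a)] All configurations of the vertex model for $(A,B)$ give the same non-crossing matching.
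\item[(b)] The two configurations in which one shape has its smallest filling and the other its largest give the same matching.
\item[(c)] $(A,B)$ and $(B,A)$ are locally equivalent.
\item[(d)] $\LL_{(A,B,C)}\sim\LL_{(B,A,C)}$ for every skew shape $C$ whose diagram is a single column.
\end{enumerate}
When they hold, $\LL_{(\bal,A,B,\bal')}=t^e\LL_{(\bal,B,A,\bal')}$ with $e=\coinv(S^0,T^0)-\coinv(T^0,S^0)$, where $S^0$ and $T^0$ are the smallest fillings of $A$ and $B$.
\end{thm}

We say that $A$ and $B$ are \emph{compatible} if (a) holds. Once $n$ is at least the sum of the largest column heights of $A$ and $B$, compatibility can be read directly from the beads (Proposition \ref{prop:blocks}). It is strictly weaker than Keating's hypothesis (Example \ref{ex:new}).

For straight shapes the extra column is unnecessary, and the converse of Keating's theorem holds.

\begin{thm}\label{thm:straight}
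Let $\lambda$ and $\mu$ be partitions, padded with zeros to have the same number of parts. Fix any tuples $\bal,\bal'$, possibly empty. Then $\LL_{(\bal,\lambda,\mu,\bal')}\sim\LL_{(\bal,\mu,\lambda,\bal')}$ if and only if the beads of $(\lambda,\mu)$ have a unique non-crossing matching.
\end{thm}

The situation for skew shapes is different. Example \ref{ex:accident} gives connected incompatible shapes with $\LL_{(A,B)}\sim\LL_{(B,A)}$. Thus the number of shapes in Theorem \ref{thm:main}(d) is as small as possible.

Our last result treats arbitrary permutations of arbitrarily many shapes. In it, two diagrams count as the same if they differ by a translation that preserves contents.

\begin{thm}\label{thm:perm}
Suppose that no two shapes of $\bnu$ have a connected component in common, and that every component has fewer than $n$ rows. Then a rearrangement of $\bnu$ is locally equivalent to $\bnu$ if and only if it can be reached by successive swaps of adjacent compatible shapes.
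\end{thm}

Example \ref{ex:verma} shows that this fails if shapes may be repeated.

The beads, the walks, and the fact that the change of weight depends only on the matching are due to Keating. The implication (a)$\Rightarrow$(c) is in essence his argument, although we give a different proof. The new content lies in the converse implications, in the tests for compatibility, and in Theorem \ref{thm:perm}. For two single rows and infinitely many variables, Tom \cite{Tom} determined when a swap is an equivalence. In \cite{Tom2} he gave a general sufficient condition for equality when all shapes are rows.

Related criteria are known in representation theory. The condition in Theorem \ref{thm:straight} is the weak separation of Leclerc and Zelevinsky \cite{LZ}, which governs the irreducibility of products of evaluation modules \cite{LNT,Molev}. For the modules attached to skew shapes, irreducibility criteria are due to Lapid and M\'inguez \cite{LM} and to Bittmann and Li \cite{BL}. Compatibility should be regarded as the lattice path counterpart of these criteria, but we do not use them. They concern objects that remember the content of every entry of a tableau. An LLT polynomial forgets this information, and Example \ref{ex:accident} shows that forgetting it creates new identities. Controlling these identities is the main difficulty in the converse.

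The paper is organized as follows. Section \ref{sect:LLT} recalls the vertex model and encodes it by height functions. Section \ref{sect:walks} identifies Keating's walks with level lines. Section \ref{sect:weight} expresses the change of weight as an Euler characteristic and shows that it is monotone. Section \ref{sect:converse} proves Theorems \ref{thm:main} and \ref{thm:straight}, and Section \ref{sect:perm} proves Theorem \ref{thm:perm}. Appendix \ref{sect:classify} describes compatibility in terms of beads.

\section{LLT polynomials}\label{sect:LLT}

Partitions have a fixed number of parts, some of which may be zero. A \emph{shape} is a skew partition $A=\beta/\gamma$, drawn in French notation. The cell in row $j$ and column $k$ has content $k-j$. A \emph{filling} of $A$ is a semistandard tableau with entries in $\{1,\dots,n\}$, and $\SSYT(A)$ is the set of fillings. We write $[P]$ for $1$ if the statement $P$ is true and $0$ otherwise.

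\subsection{LLT vertex model}

The lattice has faces $(c,i)$, in column $c\in\Z$ and row $1\le i\le n$. Row $j$ of a filling $S$ of $\beta/\gamma$ becomes an up-right path. It enters at the bottom of column $\gamma_j-j+1$ and leaves at the top of column $\beta_j-j+1$. It steps from $(c,i)$ to $(c+1,i)$ when its cell of content $c$ has entry $i$. In this way fillings correspond to families of paths with these endpoints, no two of which visit the same face.

For fillings $S$ and $T$ of any two shapes, let $\pair ST$ be the number of faces that $S$ exits to the right and that $T$ visits. The following result may be taken as the definition of $\LL_\bnu$.

\begin{thm}[\cite{ABW,CGKM}]
For $\bnu=(\nu^{(1)},\dots,\nu^{(k)})$,
\[
\LL_\bnu=\sum_{S_a\in\SSYT(\nu^{(a)})}t^{\coinv(S_1,\dots,S_k)}x^{S_1}\cdots x^{S_k},
\qquad
\coinv(S_1,\dots,S_k)=\sum_{a<b}\pair{S_a}{S_b}.
\]
\end{thm}

We refine this sum by using a variable $z_{c,i}$ for an entry $i$ of content $c$. Let $m_S(c,i)\in\{0,1\}$ be the number of such entries in $S$, let $z^S=\prod z_{c,i}^{m_S(c,i)}$, and put
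\[
Z_\bnu=\sum t^{\coinv(S_1,\dots,S_k)}z^{S_1}\cdots z^{S_k},\qquad \chi_A=\sum_{S\in\SSYT(A)}z^S .
\]
The substitution $z_{c,i}\mapsto x_i$ sends $Z_\bnu$ to $\LL_\bnu$. The \emph{weight} of a monomial in $z$ is the exponent vector of its image under this substitution. We order weights lexicographically. The \emph{leading monomials} of a nonzero polynomial are its monomials of largest weight. There may be several of them.

Let $S^0$ be the filling of $A$ whose columns read $1,2,\dots$ from the bottom, and $S^1$ the filling whose columns read $n,n-1,\dots$ from the top. Every filling satisfies $S^0\le S\le S^1$ entrywise.

\begin{lem}\label{lem:min}
If $S\ne S^0$, then $z^S$ has smaller weight than $z^{S^0}$, and some entry of $S$ can be lowered by one to give another filling.
\end{lem}
\begin{proof}
For each $i$ the filling $S$ has at most as many entries $\le i$ as $S^0$, and for some $i$ it has fewer. This gives the first claim. For the second, choose a cell $u$ with $S(u)>S^0(u)$ such that $S=S^0$ in the cells immediately to the left of and below $u$, if these exist. The entry in $u$ can be lowered.
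\end{proof}

\subsection{Height functions}

The corners of the faces are called \emph{sites}. They are indexed by $(c,i)$ with $0\le i\le n$, so that site $(c,i)$ is the top right corner of face $(c,i)$. For a partition $\mu$ let $h_\mu(c)=\#\{j:\mu_j-j+1>c\}$. For an exponent vector $m$ let $\bar m(c,i)=\sum_{j\le i}m(c,j)$. The \emph{height function} of $S\in\SSYT(\beta/\gamma)$ is
\[
h_S(c,i)=h_\gamma(c)+\bar m_S(c,i).
\]
It counts the paths to the right of the site $(c,i)$. The height functions of fillings of $\beta/\gamma$ are exactly the integer functions $f$ with $f(\cdot,0)=h_\gamma$, $f(\cdot,n)=h_\beta$, and
\begin{equation}\label{eq:steps}
f(c,i)-f(c+1,i),\quad f(c,i)-f(c,i-1),\quad f(c,i)-f(c+1,i-1)\ \in\{0,1\}.
\end{equation}
Indeed, the first two differences count the paths crossing a side of a face, and the third counts the paths visiting the face $(c+1,i)$. Note that $h_{S^1}\le h_S\le h_{S^0}$.

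We have $\pair ST=\pair{h_S}{h_T}$ for the bilinear form
\begin{equation}\label{eq:form}
\pair fg=\sum_{c\in\Z}\sum_{i=1}^n\big(f(c,i)-f(c,i-1)\big)\big(g(c-1,i)-g(c,i-1)\big).
\end{equation}
Put $\omega(f,g)=\pair fg-\pair gf$ and $\omega(S,T)=\omega(h_S,h_T)$. For fillings $S$ of $A$ and $T$ of $B$,
\begin{equation}\label{eq:reduced}
\pair ST=\pair{\bar m_S}{\bar m_T}+\#\{\text{cells of $A$ whose content is a starting column of $B$}\}.
\end{equation}
The last term does not depend on the fillings. Hence $Z_\bnu\sim\chi_{\nu^{(1)}}*\cdots*\chi_{\nu^{(k)}}$ for the associative product $z^m*z^{m'}=t^{\pair{\bar m}{\bar m'}}z^{m+m'}$. On single variables this product is
\begin{equation}\label{eq:star}
z_{c,i}*z_{c',j}=t^{[c'=c-1][j\le i]-[c'=c][j<i]}\,z_{c,i}z_{c',j}.
\end{equation}

\section{Walks and level lines}\label{sect:walks}

Fix shapes $A$ and $B$, whose paths are colored blue and red. A \emph{configuration} is a pair $(S,T)\in\SSYT(A)\times\SSYT(B)$. There is a \emph{bead} at each position on the top or bottom boundary that is used by exactly one color, and the bead has that color. A \emph{matching} pairs up the beads, joining opposite colors within a row and equal colors across the rows.

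Choose a rectangle $\Lambda=[-K,K]\times[0,n]$ whose left and right sides are far from all paths. Triangulate it by cutting each face from its top left to its bottom right corner. The edges of the triangulation are the pairs of sites in \eqref{eq:steps}. For a configuration put
\[
s=h_S+h_T,\qquad h=h_S-h_T,
\]
and extend $h$ affinely to each triangle. The values of $h$ on $\partial\Lambda$ depend only on $A$ and $B$. The function $s$ and the monomial $z^s:=z^Sz^T$ determine each other.

Call an edge \emph{single} if $s$ changes by exactly $1$ along it. Then $h$ changes by $\pm1$ along single edges and is constant along all other edges. Each triangle has zero or two single edges. The level sets $\{h=\rho\}$ with $\rho\in\Z+\frac12$ therefore consist of the segments that join the midpoints of the two single edges of a triangle. These segments form disjoint simple curves, which depend only on $s$. We call the closed curves \emph{loops}, and write $\ell(s)$ for their number. The other curves are the \emph{walks}. This is the familiar contour description of a double-dimer configuration.

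The endpoints of the walks are exactly the beads, so the walks define a non-crossing matching $M(s)$. The \emph{level} of a bead is the value of $h$ there. A walk joins two beads of the same level.

In a face visited by one color, the curve follows that path. In a face visited by both colors, a curve joins the top side to the right side, or the left side to the bottom side. These are the rules of \cite[Section 3]{K}, so $M(s)$ is Keating's matching.

A loop is \emph{positive} if $h$ is higher just inside it than just outside, and \emph{negative} otherwise. To \emph{reverse} a positive (negative) loop, subtract $2$ from (add $2$ to) $h$ at all sites inside it.

\begin{lem}\label{lem:loops}
The configurations with the same sum $s$ as $(S,T)$ are obtained by reversing an arbitrary set of loops. In particular there are $2^{\ell(s)}$ of them.
\end{lem}
\begin{proof}
After reversing some loops, the new function $h'$ has the same parity and the same boundary values as $h$. It still changes by $\pm1$ along single edges and is constant along the others. So $(s\pm h')/2$ are integer valued, satisfy \eqref{eq:steps}, and have the required boundary values. Conversely, a configuration with sum $s$ has the same curves, and is determined by which side of each curve is higher. For a walk, the higher side is fixed by the boundary values.
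\end{proof}

\section{Calculating the weight}\label{sect:weight}

Let $\kappa_\rho(h)$ be the number of components of $\{h>\rho\}$ that meet $\partial\Lambda$. Put $\kappa(h)=\sum_\rho\kappa_\rho(h)$, where $\rho$ runs over the half-integers in a fixed finite interval containing all possible values of $h$.

The walks of level $\rho$ cut $\Lambda$ into discs. Call a disc \emph{high} if $h>\rho$ where it meets $\partial\Lambda$, apart from the beads. Then $\kappa_\rho(h)$ is the number of high discs. So $\kappa(h)$ depends only on the matching.

\begin{lem}\label{lem:euler}
There is a constant $c_0$, independent of the configuration, such that
\[
\omega(S,T)=c_0+\kappa(h)+\#\{\text{positive loops}\}-\#\{\text{negative loops}\}.
\]
\end{lem}
\begin{proof}
Let $\Eu(h)$ be the sum over $\rho$ of the Euler characteristics of the sets $\{h>\rho\}$. We obtain $\{h>\rho\}$ from the high discs by working inward through the loops of level $\rho$, adding a disc for each positive loop and removing one for each negative loop. Hence it suffices to show that $\omega(S,T)-\Eu(h)$ is constant. We compute the Euler characteristic of $\{h>\rho\}$ on its deformation retract, the subcomplex spanned by the sites where $h>\rho$.

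By Lemma \ref{lem:min}, it is enough to consider a move that changes one entry by one. In the appropriate direction, this raises $h$ by $1$ at a single interior site $p=(c,i)$. The neighbors of $p$, in cyclic order, are
\begin{equation}\label{eq:hex}
\begin{aligned}
q_1&=(c,i+1),& q_2&=(c-1,i+1),& q_3&=(c-1,i),\\
q_4&=(c,i-1),& q_5&=(c+1,i-1),& q_6&=(c+1,i).
\end{aligned}
\end{equation}
If $\delta_p$ is the indicator function of $p$, then \eqref{eq:form} gives
\[
\omega(\delta_p,g)=g(q_1)-g(q_2)+g(q_3)-g(q_4)+g(q_5)-g(q_6).
\]
All values below are taken before the move. Each $h(q_j)$ equals $h(p)$ or $h(p)+1$, and in the second case we call $q_j$ \emph{raised}. Let $a$ and $b$ be the numbers of raised neighbors of odd and of even index, so that $\omega(\delta_p,h)=a-b$. Let $r$ be the number of edges of the hexagon with both ends raised. The move adds one vertex, $a+b$ edges, and $r$ triangles to the subcomplex at level $h(p)+\frac12$. So $\Eu$ changes by $1-a-b+r$.

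Suppose first that the move raises $h_S$. By \eqref{eq:steps}, $h_S$ equals $h_S(p)+1$ at $q_1,q_2,q_3$ and $h_S(p)$ at $q_4,q_5,q_6$. Thus $\omega(\delta_p,h_S)=1$. Applying \eqref{eq:steps} to $h_T$ on the six edges of the hexagon shows that $h$ is at least as large at the odd end of each edge as at the even end. Hence $r=2b$, and $\Eu$ changes by $1-a+b$. The change in $\omega(S,T)$ is $\omega(\delta_p,h_T)=\omega(\delta_p,h_S)-\omega(\delta_p,h)=1-a+b$.

Suppose instead that the move lowers $h_T$. The same reasoning gives $\omega(\delta_p,h_T)=1$, and now $h$ is at least as large at the even end of each edge. Hence $r=2a$, and $\Eu$ changes by $1+a-b$. The change in $\omega(S,T)$ is $\omega(\delta_p,h_S)=\omega(\delta_p,h_T)+\omega(\delta_p,h)=1+a-b$.
\end{proof}

Define $w(s)=c_0+\kappa(h)$. It depends only on $M(s)$. The first statement of the next proposition recovers the weight computation of \cite[Section 4]{K}, where $t^{w(s)}$ is written as a product over the arcs of the matching.

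\begin{prop}\label{prop:weight}
The coefficient of $z^s$ in $Z_{(A,B)}$ is $t^{w(s)}$ times its coefficient in $Z_{(B,A)}$. The sum of $\omega(S,T)$ over the configurations with sum $s$ is $2^{\ell(s)}w(s)$.
\end{prop}
\begin{proof}
Let $(S,T)\mapsto(S',T')$ be the involution that reverses all loops. By Lemma \ref{lem:euler}, $\omega(S,T)+\omega(S',T')=2w(s)$. With Lemma \ref{lem:loops} this proves the second statement. Since $\pair SS=|A|$ and $\pair TT=|B|$, the quantity
\[
\pair ST+\pair TS=\pair ss-|A|-|B|
\]
depends only on $s$. Therefore $\pair ST-\pair{T'}{S'}=\frac12\big(\omega(S,T)+\omega(S',T')\big)=w(s)$, which proves the first statement.
\end{proof}

Let $h^+=h_{S^0}-h_{T^1}$ and $h^-=h_{S^1}-h_{T^0}$. These belong to the two configurations in Theorem \ref{thm:main}(b). Every configuration satisfies $h^-\le h\le h^+$.

\begin{prop}\label{prop:mono}
The number $w$ weakly decreases when $h$ increases pointwise. Moreover, the following are equivalent:
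\begin{enumerate}
\item[(i)] $A$ and $B$ are compatible;
\item[(ii)] $h^+$ and $h^-$ give the same matching;
\item[(iii)] $w$ is the same for all configurations.
\end{enumerate}
\end{prop}
\begin{proof}
The beads of level $\rho$ cut $\partial\Lambda$ into arcs on which alternately $h>\rho$ and $h<\rho$. Call these the high and the low arcs. Let $\Pi_\rho(h)$ be the partition of the high arcs according to the component of $\{h>\rho\}$ that contains them. It has $\kappa_\rho(h)$ classes, and it can only become coarser when $h$ increases. This proves the first claim.

The partition $\Pi_\rho(h)$ and the matching of the beads of level $\rho$ determine each other, because the walks join the end of each high arc to the start of the cyclically next arc in its class. If $\kappa(h^+)=\kappa(h^-)$, then $\Pi_\rho(h^-)=\Pi_\rho(h)=\Pi_\rho(h^+)$ for all $\rho$ and all configurations. So each of (ii) and (iii) implies (i). The reverse implications are clear.
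\end{proof}

\section{Necessity of the condition}\label{sect:converse}

If $A$ and $B$ are incompatible, then $Z_{(A,B)}\not\sim Z_{(B,A)}$ by Propositions \ref{prop:weight} and \ref{prop:mono}. We must show that this can still be detected after setting $z_{c,i}=x_i$. We do so by studying the leading monomials of the difference.

\subsection{Leading monomials}

Define a skew-symmetric bracket on $\Q[z]$ by $\{z^m,z^{m'}\}=\omega(\bar m,\bar m')z^{m+m'}$. It is a derivation in each argument. Let $s^0=h_{S^0}+h_{T^0}$ and $e=w(s^0)$. Only one configuration has sum $s^0$, so $e=\omega(S^0,T^0)$. By \eqref{eq:reduced} and Proposition \ref{prop:weight},
\begin{equation}\label{eq:P}
P_{A,B}:=\sum_s2^{\ell(s)}\big(w(s)-e\big)z^s\ \in\ \{\chi_A,\chi_B\}+\Q\,\chi_A\chi_B .
\end{equation}
By Proposition \ref{prop:mono}, $P_{A,B}=0$ if and only if $A$ and $B$ are compatible.

Let $H_{ab}$ be the sum of the $z$-monomials of all single paths from the bottom of column $a$ to the top of column $b$. Thus $H_{aa}=1$, and $H_{ab}=0$ for $a>b$. Let $\RR$ be the $\Q$-algebra generated by the $H_{ab}$. For finite sets $I,J$ of equal size, let $\Delta_{I,J}=\det(H_{ab})_{a\in I,b\in J}$. By the Lindstr\"om--Gessel--Viennot lemma, $\chi_A=\Delta_{I,J}$, where $I$ and $J$ are the starting and ending columns of $A$.

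The next lemma says that our bracket is a form of the standard Poisson bracket on matrices. Compare \cite{GSV} for general planar networks.

\begin{lem}\label{lem:bracket}
The bracket $\{\Delta_{I,J},\Delta_{I',J'}\}$ is a $\Q$-linear combination of $\Delta_{I,J}\Delta_{I',J'}$ and the products
\[
\Delta_{I-a+a',J}\,\Delta_{I'-a'+a,J'},\qquad \Delta_{I,J-b+b'}\,\Delta_{I',J'-b'+b},
\]
where $a\in I\setminus I'$, $a'\in I'\setminus I$, $b\in J\setminus J'$, and $b'\in J'\setminus J$. In particular, $\RR$ is closed under the bracket and $P_{A,B}\in\RR$.
\end{lem}
\begin{proof}
Consider single paths $S$ from $a$ to $b$ and $T$ from $a'$ to $b'$. A common face contributes $1$ to $\omega(S,T)$ if $S$ exits right and $T$ exits up. It contributes $-1$ in the opposite case, and all other faces contribute $0$. If the paths meet, exchange their portions between the first and last common faces. This involution preserves $z^Sz^T$ and negates the contribution of every common face except the last, which contributes $\sgn(b-b')$. Hence $\sum\omega(S,T)z^Sz^T$ is $\sgn(b-b')$ times the generating function of the pairs that meet.

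If $(a-a')(b-b')\le0$, all pairs meet and this generating function is $H_{ab}H_{a'b'}$. Otherwise it is $H_{ab'}H_{a'b}$, by exchanging tails. Using \eqref{eq:reduced} we obtain
\begin{equation}\label{eq:HH}
\{H_{ab},H_{a'b'}\}=\tfrac12\big(\sgn(a-a')+\sgn(b-b')\big)H_{ab'}H_{a'b}+\theta\,H_{ab}H_{a'b'},
\end{equation}
where
\[
\theta=\tfrac12\big(\sgn(b-b')-\sgn(a-a')\big)-[a\le a']+[b\le a']+[a'\le a]-[b'\le a].
\]
If $a>b$ or $a'>b'$, both sides of \eqref{eq:HH} vanish, so it holds for all indices.

Now expand both determinants and apply the Leibniz rule. Each summand of $\theta$ involves only one of $a,b$ and one of $a',b'$. So the $\theta$-terms add up to a constant multiple of $\Delta_{I,J}\Delta_{I',J'}$. For fixed $a\in I$ and $a'\in I'$, the terms carrying $\frac12\sgn(a-a')$ add up to that factor times the product of the two determinants with rows $a$ and $a'$ exchanged. This vanishes unless $a\notin I'$ and $a'\notin I$. The terms carrying $\frac12\sgn(b-b')$ exchange columns in the same way.
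\end{proof}

For an exponent vector $m$ and a site $(c,i)$ with $0<i<n$, put
\[
y_m(c,i)=m(c+1,i)-m(c,i+1),
\]
and write $y_S$ for $y_{m_S}$. We call $z^m$ \emph{dominant} if $y_m\ge0$. The next two lemmas adapt standard ideas from the theory of $q$-characters, namely dominant and right-negative monomials \cite{FM}.

\begin{lem}\label{lem:dominant}
$\RR$ is a polynomial ring, and every leading monomial of a nonzero element of $\RR$ is dominant.
\end{lem}
\begin{proof}
Let $N_i$ be the $\Z\times\Z$ matrix with entries $z_{c,i}$ in the positions $(c,c+1)$ and zeros elsewhere. Then $(H_{ab})=(1-N_1)^{-1}\cdots(1-N_n)^{-1}$. The nonzero entries above the diagonal of the inverse matrix are, up to sign,
\[
E_{c,k}=\sum_{i_1>\dots>i_k}z_{c,i_1}z_{c+1,i_2}\cdots z_{c+k-1,i_k}\qquad(1\le k\le n).
\]
So the $E_{c,k}$ generate $\RR$. The unique leading monomial of $E_{c,k}$ is $z_{c,k}z_{c+1,k-1}\cdots z_{c+k-1,1}$, which is dominant. A product of such generators therefore has a unique leading monomial $z^m$, and it is dominant. This monomial determines the product: the multiplicity of $E_{c,k}$ is $m(c,k)-m(c-1,k+1)$, where $m(\cdot,n+1)=0$. So in a linear combination of distinct products, the monomials of largest weight cannot cancel. Both claims follow.
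\end{proof}

\begin{lem}\label{lem:right}
Let $S\ne S^0$. Among the sites where $h_S<h_{S^0}$, let $p=(c,i)$ be any one that maximizes $2c+i$. Then $y_{S^0}(p)=0$ and $y_S(p)=-1$. In particular, $z^S$ is not dominant.
\end{lem}
\begin{proof}
We have $0<i<n$. In the notation \eqref{eq:hex}, the two height functions agree at $q_1,q_5,q_6$ by the choice of $p$. They differ at $p$ and both satisfy \eqref{eq:steps}. This forces
\[
h_S(q_5)=h_S(q_6)=h_S(p),\qquad h_S(q_1)=h_{S^0}(p)=h_S(p)+1.
\]
Now use $y_U(p)=h_U(q_6)-h_U(q_5)-h_U(q_1)+h_U(p)$ for $U=S^0$ and $U=S$.
\end{proof}

Suppose that $A$ and $B$ are incompatible. We call $s$ \emph{critical} if $z^s$ is a leading monomial of $P_{A,B}$.

\begin{lem}\label{lem:critical}
Let $s=h_S+h_T$ be critical. Then $z^s$ is dominant. If $w(s)>e$ then $T=T^0$, and if $w(s)<e$ then $S=S^0$.
\end{lem}
\begin{proof}
Dominance follows from Lemmas \ref{lem:bracket} and \ref{lem:dominant}. Suppose that $w(s)>e$ and $T\ne T^0$. Replacing $T$ by $T^0$ lowers $h$, so the new configuration still has $w>e$ by Proposition \ref{prop:mono}. Its weight is larger by Lemma \ref{lem:min}, which contradicts criticality. The other case is symmetric.
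\end{proof}

\subsection{Adding columns}

Let $\bnu'$ be a rearrangement of an arbitrary tuple $\bnu$. As before, we write $s$ for the sum of the height functions of a filling of $\bnu$, and $z^s$ and $x^s$ for its monomials. The smallest filling gives the unique leading monomial of both $Z_\bnu$ and $Z_{\bnu'}$, and in each its coefficient is a power of $t$. Choose $e$ so that this monomial cancels in
\[
Z_\bnu-t^eZ_{\bnu'}=\sum_sd_s(t)z^s.
\]
Let $\mathcal C$ be the set of $s$ for which $z^s$ is a leading monomial of this difference. It is empty if the difference is zero.

Let $U$ and $V$ range over the fillings of two further tuples $\bal$ and $\bal'$, and let $u$ and $v$ be the sums of their height functions. By bilinearity,
\begin{equation}\label{eq:context}
\LL_{(\bal,\bnu,\bal')}-t^e\LL_{(\bal,\bnu',\bal')}=\sum_{s,U,V}d_s(t)\,t^{\coinv(U,V)+\pair us+\pair sv}\,x^sx^Ux^V .
\end{equation}
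Suppose that the two LLT polynomials on the left are equivalent. Comparing their lexicographically largest monomials shows that their ratio is $t^e$, so \eqref{eq:context} vanishes. The terms of largest weight on the right have $s\in\mathcal C$ and have $U$ and $V$ equal to the smallest fillings. Writing $u^0$ and $v^0$ for the corresponding sums, we get
\begin{equation}\label{eq:top}
\sum_{s\in\mathcal C}d_s(t)\,t^{\pair{u^0}s+\pair s{v^0}}=0 .
\end{equation}

For a site $p=(c,k)$ with $0<k<n$, let $C_p$ be a column of $k$ cells whose top cell has content $c$. For instance, take $(q^{r+k})/(q^r,(q-1)^k)$ with $q-r-k=c$. The paths of its smallest filling visit rows $1,\dots,k$ of lattice column $c$. Every other lattice column is visited either entirely or not at all. So for this shape
\begin{equation}\label{eq:probe}
\pair s{v^0}=s(p)+\text{a constant independent of }s.
\end{equation}
In other words, an added column measures the total height at one site.

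\begin{prop}\label{prop:local}
A rearrangement $\bnu'$ of $\bnu$ is locally equivalent to $\bnu$ if and only if $Z_\bnu=t^eZ_{\bnu'}$.
\end{prop}
\begin{proof}
Sufficiency follows from \eqref{eq:context}; this direction is the criterion of Miller \cite{Miller}. For necessity, let $\bal$ be empty and let $\bal'$ consist of $n_p$ copies of $C_p$, for finitely many sites $p$. By \eqref{eq:top} and \eqref{eq:probe},
\[
\sum_{s\in\mathcal C}d_s(t)\,t^{\sum_pn_ps(p)}=0\qquad\text{for all }n_p\ge0.
\]
For different $s$, the maps $(n_p)\mapsto t^{\sum n_ps(p)}$ are distinct monoid characters. They are therefore linearly independent over $\Q(t)$, and $\mathcal C$ is empty.
\end{proof}

Now take $\bnu=(A,B)$ and $\bnu'=(B,A)$. Proposition \ref{prop:weight} shows that $e=w(s^0)$ as before, and that $d_s(t)$ is $t^{w(s)}-t^e$ times the coefficient of $z^s$ in $Z_{(B,A)}$. So $\mathcal C$ is the set of critical $s$, and
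\begin{equation}\label{eq:sign}
d_s(2)\text{ has the same sign as }w(s)-e.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:mono} gives (a)$\Leftrightarrow$(b). If (a) holds, then every $d_s$ is zero, and \eqref{eq:context} gives (c) with the stated exponent. Clearly (c) implies (d).

Assume (d), and suppose that $A$ and $B$ are incompatible. Put $R_s=s^0-s\ge0$. By \eqref{eq:top} and \eqref{eq:probe}, $\sum_{s\in\mathcal C}d_s(t)t^{-R_s(p)}=0$ for every site $p$ off the top and bottom boundaries. A site far from all paths gives $\sum_{s\in\mathcal C}d_s(t)=0$. Subtracting and setting $t=2$, we find
\begin{equation}\label{eq:onecol}
\sum_{s\in\mathcal C}d_s(2)\big(1-2^{-R_s(p)}\big)=0.
\end{equation}

Choose $p=(c,i)$ with $2c+i$ maximal among the sites at which $R_s>0$ for some critical $s$. Consider any critical $s=h_S+h_T$ with $R_s(p)>0$, and apply Lemmas \ref{lem:critical} and \ref{lem:right}.
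\begin{itemize}
\item If $w(s)>e$, then $T=T^0$ and $y_S(p)=-1$. Since $z^s$ is dominant, $y_{T^0}(p)>0$.
\item If $w(s)<e$, then $S=S^0$, and Lemma \ref{lem:right} applied to $T$ gives $y_{T^0}(p)=0$.
\end{itemize}
The number $y_{T^0}(p)$ does not depend on $s$, so only one of these cases occurs. By \eqref{eq:sign}, all nonzero terms of \eqref{eq:onecol} have the same sign. There is at least one such term, which is a contradiction.
\end{proof}

\subsection{Straight shapes}

For straight shapes, all critical terms have the same sign even before a column is added. This remains true if the contents of each shape are shifted.

\begin{prop}\label{prop:straight}
Suppose that the diagrams of $A$ and $B$ are translates of Young diagrams of partitions. If $\LL_{(\bal,A,B,\bal')}\sim\LL_{(\bal,B,A,\bal')}$ for one choice of $\bal$ and $\bal'$, then $A$ and $B$ are compatible.
\end{prop}
\begin{proof}
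Suppose that they are incompatible. Number the rows of each diagram from its bottom row, so that the smallest filling has only the entry $j$ in row $j$. All critical monomials have the same weight. Let $i$ be the first index at which it differs from the weight of $z^{s^0}$.

Let $s=h_S+h_T$ be critical with $w(s)>e$, so that $T=T^0$. Then $S$ has as many entries $j$ as $S^0$ for each $j<i$. Hence it agrees with $S^0$ in the first $i-1$ rows. So all entries $i$ of $S$ lie in row $i$, and they do not fill that row. The last cell of that row, of content $c$ say, thus has an entry $j>i$. For $m=m_S+m_T$, dominance gives
\[
1\le m(c,j)\le m(c+1,j-1)\le\dots\le m(c+j-i,i).
\]
There is therefore an entry $i$ of content greater than $c$. It cannot belong to $S$, so it lies in row $i$ of $B$. Thus row $i$ is nonempty in both diagrams, and it ends at a larger content in $B$ than in $A$.

By symmetry, a critical $s$ with $w(s)<e$ forces row $i$ to end at a larger content in $A$ than in $B$. Hence $w(s)-e$ has the same sign for all critical $s$. By \eqref{eq:sign}, equation \eqref{eq:top} fails at $t=2$.
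\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:straight}]
By Theorem \ref{thm:main} and Proposition \ref{prop:straight}, the two polynomials are equivalent if and only if $\lambda$ and $\mu$ are compatible. By Proposition \ref{prop:beads}, this happens if and only if the beads have a unique non-crossing matching.
\end{proof}

\begin{example}\label{ex:accident}
Let $A=(2)$, $B=(3,2)/(1,0)$, and $n\ge3$. Each diagram is preserved by a half-turn that sends content $c$ to $1-c$. So the substitution $z_{c,i}\mapsto z_{1-c,\,n+1-i}$ fixes $\chi_A$ and $\chi_B$. By \eqref{eq:star} it reverses the product $*$, and hence it sends $\chi_A*\chi_B$ to $\chi_B*\chi_A$. Since LLT polynomials are symmetric \cite{LLT}, we obtain $\LL_{(A,B)}\sim\LL_{(B,A)}$. However, $A$ and $B$ are incompatible, as we check in Example \ref{ex:six}. So Proposition \ref{prop:straight} fails for skew shapes, even connected ones.
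\end{example}

\section{Rearrangements of longer tuples}\label{sect:perm}

To prove Theorem \ref{thm:perm} we must rule out cancellation between different incompatible pairs. We use divisibility in $\RR$, which has unique factorization by Lemma \ref{lem:dominant}.

\begin{lem}\label{lem:irred}
If $A$ is nonempty and connected and has fewer than $n$ nonempty rows, then $\chi_A$ is irreducible. It determines the diagram of $A$ up to a content-preserving translation.
\end{lem}
\begin{proof}
Suppose that $\chi_A=fg$ with $f,g\in\Q[z]$ nonconstant. The polynomial $\chi_A$ is homogeneous and has degree at most one in each variable. So $f$ and $g$ are homogeneous and involve disjoint sets of variables $F$ and $G$. The monomials of $\chi_A$ are then exactly the products of a monomial of $f$ and a monomial of $g$.

If two fillings differ in one entry, then by homogeneity the two variables involved lie both in $F$ or both in $G$. By Lemma \ref{lem:min} we can pass from $S^1$ to $S^0$ by lowering entries by one at a time, and along the way each cell takes all of its possible values. So the cells split into two nonempty sets $A_F$ and $A_G$, which only ever contribute variables from $F$ and from $G$ respectively.

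Since $A$ is connected, we may assume that some $u\in A_F$ is immediately to the left of or below some $v\in A_G$. There is a filling $S$ whose monomial has the $F$-part of $z^{S^1}$ and the $G$-part of $z^{S^0}$. Comparing sums of entries shows that $S=S^1$ on $A_F$ and $S=S^0$ on $A_G$. If there are $a$ cells above $u$ and $b$ cells below $v$, then $S(u)=n-a$ and $S(v)=b+1$. If $u$ and $v$ share a row, this gives $n\le a+b+1$. If they share a column, it gives $n\le a+b$. In both cases $A$ has at least $n$ nonempty rows, a contradiction.

As in the proof of Lemma \ref{lem:dominant}, the leading monomial $z^{S^0}$ determines the height and the top content of every column of $A$. The top contents increase from left to right and the columns are consecutive. This proves the last claim.
\end{proof}

For any shape, $\chi_A$ is the product of the polynomials of its connected components. Under the hypotheses of Theorem \ref{thm:perm}, the polynomials $\chi_{\nu^{(a)}}$ are therefore pairwise coprime.

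\begin{lem}\label{lem:divide}
If $\chi_A$ divides $\{\chi_A,\chi_B\}$ in $\RR$, then $A$ and $B$ are compatible.
\end{lem}
\begin{proof}
By \eqref{eq:P} we have $P_{A,B}=\chi_Ag$ with $g\in\RR$. Suppose that $g\ne0$. Every monomial of $P_{A,B}$ occurs in $\chi_A\chi_B$. Writing $\mathcal N$ for the Newton polytope, we get
\[
\mathcal N(\chi_A)+\mathcal N(g)\subseteq\mathcal N(\chi_A)+\mathcal N(\chi_B).
\]
Comparing support functions gives $\mathcal N(g)\subseteq\mathcal N(\chi_B)$. The latter polytope is the convex hull of a set of $0/1$ vectors, so it has no other lattice points. Thus every monomial of $g$ has the form $z^T$ with $T\in\SSYT(B)$. By Lemmas \ref{lem:dominant} and \ref{lem:right}, the leading monomial of $g$ is $z^{T^0}$. Then $z^{s^0}$ occurs in $P_{A,B}$, which contradicts $w(s^0)=e$.
\end{proof}

The next lemma is suggested by the additivity of $R$-matrix degrees under products in \cite{KKKO}.

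\begin{lem}\label{lem:product}
Suppose that $\chi_{B_1},\dots,\chi_{B_r}$ are coprime to $\chi_A$, and that $\chi_A$ divides $\{\chi_A,\chi_{B_1}\cdots\chi_{B_r}\}$ in $\RR$. Then $A$ is compatible with every $B_j$.
\end{lem}
\begin{proof}
Write $\chi_A=\Delta_{I,J}$ and let $D=\{\chi_A,\cdot\}$. This is a derivation of $\RR$ with $D\chi_A=0$. We claim that
\begin{equation}\label{eq:nil}
D^{d+1}\Delta_{I',J'}\equiv0\pmod{\chi_A},\qquad\text{where }d=|I\setminus I'|+|J\setminus J'|.
\end{equation}
Call a minor a \emph{neighbor} if it is obtained from $\Delta_{I,J}$ by replacing one index. For a neighbor $N$, every product listed in Lemma \ref{lem:bracket} equals $\chi_AN$, so $DN\equiv0$. For a general minor, the same lemma expresses $D\Delta_{I',J'}$ modulo $\chi_A$ as a linear combination of products $N\Delta$. Here $N$ is a neighbor, and $\Delta$ is a minor for which $d$ is smaller by one. There are no such products when $d=0$. The claim follows by induction on $d$.

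Let $\pi$ be a prime factor of $\chi_A$ in $\RR$. Since $D\pi=\pi\{\chi_A/\pi,\pi\}$, the derivation $D$ acts on the domain $\RR/(\pi)$. In this domain $\chi_{B_j}\ne0$, and by \eqref{eq:nil} there is a largest $d_j\ge0$ with $D^{d_j}\chi_{B_j}\ne0$. The Leibniz rule gives
\[
D^{d_1+\dots+d_r}(\chi_{B_1}\cdots\chi_{B_r})=\binom{d_1+\dots+d_r}{d_1,\dots,d_r}\prod_jD^{d_j}\chi_{B_j}\ne0 .
\]
By hypothesis $D(\chi_{B_1}\cdots\chi_{B_r})=0$ in $\RR/(\pi)$, so every $d_j$ is zero. Thus every prime factor of $\chi_A$ divides $\{\chi_A,\chi_{B_j}\}$. The polynomial $\chi_A$ is squarefree, because it has degree at most one in each variable. Lemma \ref{lem:divide} now applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:perm}]
Swaps of adjacent compatible shapes are local equivalences by Theorem \ref{thm:main}. Conversely, let $\bnu'$ be a locally equivalent rearrangement of $\bnu$, and write $\chi_a=\chi_{\nu^{(a)}}$. Call a pair $a<b$ \emph{inverted} if $\nu^{(b)}$ precedes $\nu^{(a)}$ in $\bnu'$. For a filling $(S_1,\dots,S_k)$, the numbers of coinversions in the two orders differ by the sum of $\omega(S_a,S_b)$ over the inverted pairs. By Proposition \ref{prop:local} we have $Z_\bnu=t^eZ_{\bnu'}$. Differentiating at $t=1$ and using \eqref{eq:reduced} gives
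\begin{equation}\label{eq:first}
\sum_{a<b\text{ inverted}}\{\chi_a,\chi_b\}\prod_{j\ne a,b}\chi_j\ \in\ \Q\,\chi_1\cdots\chi_k .
\end{equation}

Let $a$ be the first position that the rearrangement does not fix. The inverted pairs that involve $a$ are the pairs $(a,b)$ with $b\in J$, where $J$ indexes the shapes standing in $\bnu'$ after position $a-1$ and before $\nu^{(a)}$. Reduce \eqref{eq:first} modulo $\chi_a$. Since the $\chi_j$ are pairwise coprime, we find that $\chi_a$ divides $\{\chi_a,\prod_{b\in J}\chi_b\}$. By Lemma \ref{lem:product}, $\nu^{(a)}$ is compatible with $\nu^{(b)}$ for all $b\in J$.

We can therefore move $\nu^{(a)}$ to position $a$ of $\bnu'$ by compatible swaps. The result is still locally equivalent to $\bnu$, and it agrees with $\bnu$ in the first $a$ positions. Repeating this step, we reach $\bnu$.
\end{proof}

\begin{remark}
The hypotheses were used only to make the polynomials $\chi_{\nu^{(a)}}$ pairwise coprime. The conclusion holds for every $n$ and $\bnu$ for which this is the case.
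\end{remark}

\begin{example}\label{ex:verma}
Let $n\ge2$, and let $A=(1)$ and $B=(2)/(1)$ be single cells of contents $0$ and $1$. Put $H=\chi_{(2)}$ and $E=\chi_{(2,2)/(1,1)}$. By \eqref{eq:star},
\[
\chi_A*\chi_B=H+E,\qquad \chi_B*\chi_A=tH+E,
\]
so $A$ and $B$ are incompatible. The pair $((2),(2,2)/(1,1))$ has only two beads, so it is compatible. Evaluating \eqref{eq:star} on the leading monomials shows that $H*E=E*H$, with no power of $t$. Hence $H+E$ commutes with $tH+E$. So $(A,B,B,A)$ and $(B,A,A,B)$ are locally equivalent, although no compatible swaps connect them. This is the Verma relation $e_1e_2^2e_1=e_2e_1^2e_2$ of the quantum group of $\mathfrak{sl}_3$.
\end{example}

\section{Conclusion}

We have determined, for all skew shapes and every $n$, when two adjacent shapes can be swapped inside every LLT polynomial. If the vertex model realizes more than one matching, one additional column already detects the failure. For two partitions the failure is visible in every tuple, so Keating's condition is exact in that case. Under the hypotheses of Theorem \ref{thm:perm}, these swaps account for all local equivalences between rearrangements.

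Two questions are not settled here. We do not classify the incompatible skew shapes for which $\LL_{(A,B)}\sim\LL_{(B,A)}$ nevertheless holds, as in Example \ref{ex:accident}. We also do not know whether, for distinct partitions and large $n$, Theorem \ref{thm:perm} remains true with local equivalence replaced by the single relation $\LL_\bnu\sim\LL_{\bnu'}$.

\appendix

\section{Classification}\label{sect:classify}

This appendix describes compatibility in terms of the beads. It uses only Sections \ref{sect:LLT}--\ref{sect:weight}, apart from the appeal to Theorem \ref{thm:main} in Example \ref{ex:new}. Let $A=\beta^{(1)}/\gamma^{(1)}$ and $B=\beta^{(2)}/\gamma^{(2)}$, and let $k_A$ and $k_B$ be their largest column heights. Put
\[
f_+(c)=h_{\beta^{(1)}}(c)-h_{\gamma^{(2)}}(c),\qquad f_-(c)=h_{\gamma^{(1)}}(c)-h_{\beta^{(2)}}(c).
\]
For $\rho\in\Z+\frac12$, call $c$ a \emph{$\rho$-wall} if $f_+(c)<\rho$ or $f_-(c)>\rho$. The left and right sides of $\Lambda$ are $\rho$-walls for every $\rho$. Let $c_1<c_2$ be consecutive $\rho$-walls. The beads of level $\rho$ in the columns $c_1+1,\dots,c_2$ of both rows form a \emph{block}, provided that there are any.

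\begin{prop}\label{prop:blocks}
If every block has exactly two beads, then $A$ and $B$ are compatible. The converse holds when $n\ge k_A+k_B$.
\end{prop}
\begin{proof}
Every configuration satisfies $f_-(c)\le h(c,i)\le f_+(c)$. So no walk of level $\rho$ meets the vertical line through a $\rho$-wall, and the walks match beads within blocks. In particular, blocks have even size, and the first statement follows.

Now let $n\ge k_A+k_B$, and suppose that the block between the $\rho$-walls $c_1$ and $c_2$ has $2r\ge4$ beads. These beads cut the boundary of $\Lambda'=[c_1,c_2]\times[0,n]$ into $r$ high arcs and $r$ low arcs.

We have $h_{S^0}(c,i)=h_{\beta^{(1)}}(c)$ for $i\ge k_A$, and $h_{T^1}(c,i)=h_{\gamma^{(2)}}(c)$ for $i\le n-k_B$. So $h^+(c,\cdot)$ weakly increases up to the value $f_+(c)$ at $i=k_A$, and weakly decreases afterwards. Every site with $h^+>\rho$ is therefore joined vertically, within $\{h^+>\rho\}$, to the line $i=k_A$. On that line $h^+>\rho$ at all sites with $c_1<c<c_2$. Hence $\{h^+>\rho\}\cap\Lambda'$ is connected, and the walks of $h^+$ join the two ends of each low arc.

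In the same way, using the line $i=k_B$, the set $\{h^-<\rho\}\cap\Lambda'$ is connected. So the walks of $h^-$ join the two ends of each high arc. Since $r\ge2$, the two matchings differ.
\end{proof}

\begin{example}\label{ex:new}
Let $A=(1)$, $B=(4,4,3,3)/(2,0,0,0)$, and $n\ge4$. The top row has red beads in columns $0,3,4$. The bottom row has red beads in columns $-3,-2,-1,2$ and a blue bead in column $0$. There are two non-crossing matchings, so the theorem of \cite{K} does not apply. The levels $-\frac52$ and $-\frac32$ have two beads each. The level $-\frac12$ has four, in columns $-1,0,2,4$, and $c=1$ is a wall for this level because $f_+(1)=-1$. Thus all blocks have two beads. Here $\pair{S^0}{T^0}=1$ and $\pair{T^0}{S^0}=2$, so Theorem \ref{thm:main} gives
\[
\LL_{(\bal,A,B,\bal')}=t^{-1}\LL_{(\bal,B,A,\bal')}\qquad\text{for all }\bal,\bal'.
\]
\end{example}

\begin{example}\label{ex:six}
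For the shapes of Example \ref{ex:accident}, the bottom beads lie in columns $-1,0,1$ and the top beads in columns $1,2,3$. All six have level $-\frac12$. For $-1\le c\le2$ we have $f_-(c)\le-1$ and $f_+(c)\ge0$, so they form a single block. The shapes are therefore incompatible for $n\ge3$.
\end{example}

For straight shapes the answer does not depend on $n$. Keating remarks in \cite[Section 4]{K} that all matchings are realized in this case when $n$ is large. We need the following statement for every $n$.

\begin{prop}\label{prop:beads}
Two partitions $\lambda$ and $\mu$ with the same number of parts are compatible if and only if their beads have a unique non-crossing matching.
\end{prop}
\begin{proof}
A unique non-crossing matching clearly implies compatibility. For the converse, note that adding or removing a common zero part does not change $h$. So we may assume that both partitions have exactly $n$ parts. The function $h$ vanishes on the bottom, left, and right sides of $\Lambda$, and on the top it equals $f=h_\lambda-h_\mu$.

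Suppose that there are two non-crossing matchings. The beads enclosed by an arc are half blue and half red, so every arc joins beads of the same level. Hence some level $\rho$ has at least four beads. After interchanging $\lambda$ and $\mu$ if necessary, we may assume $\rho>0$. Then there are $c_1<c_2<c_3$ with $f(c_1)>\rho$, $f(c_2)<\rho$, and $f(c_3)>\rho$.

The cells of $\lambda$ of content $c$ lie in the first $h_\lambda(c)$ rows. So $h_{S^0}(c,i)=h_\lambda(c)$ for $i\ge h_\lambda(c)$, and therefore
\begin{equation}\label{eq:vertical}
h^+(c,i)\ge f(c)\qquad\text{for }h_\lambda(c)\le i\le n.
\end{equation}
Let $h_0$ be the function $h_\gamma$ for $\gamma=(0^n)$. Both $h_0(c)$ and $h_\mu(c+i-n)+i-n$ satisfy \eqref{eq:steps}, and hence so does their maximum. This maximum has boundary values $h_0$ and $h_\mu$. It is thus the height function of a filling of $\mu$, and so it is at least $h_{T^1}$. It follows that
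\begin{equation}\label{eq:curve}
h^+(c,h_\lambda(c))\ge\min\{a(c),b(c)\},
\end{equation}
where
\[
a(c)=h_\lambda(c)-h_0(c),\qquad b(c)=n-h_\mu\big(c+h_\lambda(c)-n\big).
\]
Both $a(c)$ and $b(c)$ are at least $\max\{0,f(c)\}$. The function $a$ is unimodal, since it counts the cells of $\lambda$ of content $c$. The function $b$ is weakly increasing, since $c+h_\lambda(c)$ is. So the right side of \eqref{eq:curve} exceeds $\rho$ for $c_1\le c\le c_3$. The sites $(c,h_\lambda(c))$ form a path in the triangulation. Together with \eqref{eq:vertical}, this shows that $(c_1,n)$ and $(c_3,n)$ lie in the same component of $\{h^+>\rho\}$.

Now apply \eqref{eq:vertical} and \eqref{eq:curve} with $\lambda$ and $\mu$ interchanged, which replaces $h^+$ by $-h^-$. We get $h^-(c_2,i)\le f(c_2)<\rho$ for $i\ge h_\mu(c_2)$, and $h^-(c,h_\mu(c))\le0<\rho$ for all $c$. This gives a path in $\{h^-<\rho\}$ from $(c_2,n)$ to the bottom of $\Lambda$, and this path separates $(c_1,n)$ from $(c_3,n)$. Hence $\Pi_\rho(h^+)\ne\Pi_\rho(h^-)$, and $\lambda$ and $\mu$ are incompatible.
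\end{proof}

By the classification in the appendix of \cite{K}, a single row of beads has a unique non-crossing matching exactly when its color changes at most twice from left to right.

\end{document}
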